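# A Short Proof of the Bounds on the Parity-Check Density and Achievable Rates of LDPC Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Wiechman and Sason bounded from below the parity-check density of binary linear block codes in terms of their gap to the capacity of a memoryless binary-input output-symmetric channel. This paper gives a simpler proof of their theorem, with the same constants. The earlier proofs separate the channel output into signs and magnitudes and analyze the entropy of the syndrome. Here, the distribution of the output is compared with an explicit product which has one factor per parity check. The product is a probability density because the checks are linearly independent, and one application of Jensen's inequality yields the underlying bound on the conditional entropy. The bounds on the achievable rates, the quantized bounds, and the extension to matrices with redundant rows follow.

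## 1 Introduction

The number of ones in a parity-check matrix measures the cost of one iteration of message-passing decoding. It is therefore natural to ask how small this number can be for codes which operate close to capacity. Gallager [2, Theorem 3.3] showed that low-density parity-check (LDPC) codes with a fixed right degree are bounded away from the capacity of the binary symmetric channel, whatever the decoder. Burshtein *et al.* [1] extended his bound to memoryless binary-input output-symmetric (MBIOS) channels. Sason and Urbanke [11] deduced that achieving a fraction $1-\varepsilon$ of capacity requires at least of the order of $\ln\frac1\varepsilon$ ones per information bit.

For general channels, the bounds in [1, 11] use only the sign of the log-likelihood ratio (LLR). Wiechman and Sason [13, 14] improved them, first by quantizing the LLR more finely and then by not quantizing it at all. Their main result is the un-quantized density bound [13, Theorem 3.2], which rests on a lower bound on the conditional entropy of the transmitted codeword [13, Proposition 3.2]. Later accounts appear in the book of Richardson and Urbanke [8, Section 4.11] and in a paper of Sason [10, Section II-C]. The latter is the shortest derivation known to us. Like the original, it follows Gallager in bounding the entropy of the syndrome by the sum of the entropies of its bits.

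We prove both statements without the syndrome. If $t_i=\tanh(\mathrm{LLR}(y_i)/2)$ and $S_j$ is the support of the $j$-th parity check, the whole argument concerns the function

$$F=\prod_j\Bigl(1+\prod_{i\in S_j}t_i\Bigr).$$

We show that $F$ is a probability density, compute the expectation of $\log F$, and apply Jensen's inequality.

The tools are classical. Bounding mutual information by means of an auxiliary output distribution goes back at least to Topsøe [12]. The function $F$ is a Riesz product [9]. Such products are combined with relative entropy in Lee's treatment of Chang's lemma [5], a lemma which also has a proof by subadditivity of entropy [4]; these two proofs are related much as ours is to the syndrome proof. Expanding a logarithm in moments of $\tanh(\mathrm{LLR}/2)$ is standard in coding theory (see, e.g., [7, 8]). The bounds themselves are not new. The contribution is the use of $F$ as the auxiliary distribution, which we have not seen in this context.

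Section 2 fixes the notation. Section 3.1 contains the complete proof of the main theorem, and Section 3.2 deduces the quantized bounds from it. Section 4 compares the proof with the earlier ones and treats redundant checks. Section 5 concludes the paper.

## 2 Preliminaries

The first two definitions follow [11, 13]. Codewords are equiprobable throughout, $\log$ is to base 2, and $h_2$ is the binary entropy function.

**Definition 2.1 (Capacity-Approaching Codes).** A sequence of codes $\{\mathcal C_m\}$ with rates $R_m$ *achieves a fraction $1-\varepsilon$ of the capacity $C$ with vanishing bit error probability* if $R_m\to(1-\varepsilon)C$ and the average bit error probability tends to zero under some decoder.

**Definition 2.2 (Parity-Check Density).** A parity-check matrix of a code of length $n$ and rate $R$ has *density* $\Delta$ if it contains $nR\Delta$ ones.

We write $d_k$ for the fraction of rows of weight $k$. A full-rank matrix has $n(1-R)$ rows, so its average right degree is

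$$\sum_k k\,d_k=\frac{R\Delta}{1-R}. \tag{1}$$

The bits $0$ and $1$ are sent as $+1$ and $-1$. A parity check with support $S$ then reads $\prod_{i\in S}c_i=1$.

**Definition 2.3 (Soft Output).** Let $W_c$ be the output distribution of an MBIOS channel for the input $c=\pm1$, and let $Q\triangleq\frac12(W_{+1}+W_{-1})$. The *soft output* is $t(y)\triangleq\tanh(\mathrm{LLR}(y)/2)\in[-1,1]$. Equivalently,

$$dW_c=(1+ct)\,dQ. \tag{2}$$

By output symmetry, $t$ and $-t$ have the same distribution under $Q$, so the odd moments of $t$ under $Q$ vanish. Denote the even ones by $g_p\triangleq\int t^{2p}\,dQ$. Then (2) gives, for $p\ge1$,

$$\int t^{2p-1}\,dW_c=c\,g_p,\qquad \int t^{2p}\,dW_c=g_p. \tag{3}$$

The capacity is attained by the uniform input, so $C=\int\log(1+ct)\,dW_c$ for either value of $c$. We assume $0<C<1$, as is needed for the constants in the density bound to be defined. This is equivalent to $0<g_1<1$.

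In the notation of [13], where $a(\cdot)$ is the density of the LLR given the input $+1$,

$$g_p=\int_0^\infty a(l)(1+e^{-l})\tanh^{2p}\Bigl(\frac l2\Bigr)dl,\qquad A\triangleq g_1=\int_0^\infty a(l)\,\frac{(1-e^{-l})^2}{1+e^{-l}}\,dl .$$

The proofs do not require this density to exist.

Finally, let $\mathbf X$ and $\mathbf Y$ be the transmitted codeword and the received sequence. Let $P_{\rm b}$ be the average error probability of either the information bits or the code bits. In both cases there are at most $n$ bits, and they determine $\mathbf X$. Fano's inequality for each bit and the concavity of $h_2$ give the standard estimate

$$H(\mathbf X|\mathbf Y)\le n\,h_2(P_{\rm b}). \tag{4}$$

## 3 Main Results

### 3.1 Bounds without Quantization of the LLR

We begin with the bound on the conditional entropy, which is [13, Proposition 3.2].

**Proposition 3.1.** Let a binary linear block code $\mathcal C$ of length $n$ and rate $R$ be transmitted over an MBIOS channel. For every full-rank parity-check matrix of $\mathcal C$,

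$$\frac{H(\mathbf X|\mathbf Y)}{n}\ \ge\ R-C+(1-R)\sum_k d_k\gamma_k,\qquad\text{where}\quad \gamma_k\triangleq\frac1{\ln2}\sum_{p=1}^\infty\frac{g_p^{\,k}}{2p(2p-1)}. \tag{5}$$

*Proof.* Let $S_j$ be the support of the $j$-th row, and write $t_i=t(y_i)$. Define the following functions of the received sequence:

$$T_j\triangleq\prod_{i\in S_j}t_i,\qquad F\triangleq\prod_j(1+T_j)\ \ge 0.$$

Below, $\mathbb E$ refers to the actual joint distribution of $(\mathbf X,\mathbf Y)$.

*Step 1: $F$ is a probability density with respect to $Q^n$.* Expand $F$ as the sum of $\prod_{j\in J}T_j$ over all sets $J$ of rows. If $J$ is non-empty, its rows do not sum to zero modulo 2, so some $t_i$ occurs to an odd power and the term integrates to zero. Hence $\int F\,dQ^n=1$.

*Step 2: The expectation of $\log F$.* Given the codeword, the outputs are independent. Since every codeword satisfies $\prod_{i\in S_j}c_i=1$, (3) gives

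$$\mathbb E\,T_j^{2p-1}=\mathbb E\,T_j^{2p}=g_p^{|S_j|}.$$

Therefore

$$\mathbb E\ln(1+T_j)=\sum_{p=1}^\infty\mathbb E\left[\frac{T_j^{2p-1}}{2p-1}-\frac{T_j^{2p}}{2p}\right]=\gamma_{|S_j|}\ln2 .$$

Each bracket has the sign of $T_j$. The interchange of sum and expectation is thus justified by monotone convergence on $\{T_j<0\}$ and on $\{T_j\geq0\}$, where the sum is at most $\ln 2$. Summing over the rows gives $\mathbb E\log F=n(1-R)\sum_kd_k\gamma_k$.

*Step 3: Jensen's inequality.* By (2), the density of $\mathbf Y$ with respect to $Q^n$, given the codeword $\mathbf c$, is $\prod_i(1+c_it_i)$. Its unconditional density $Z$ is the average of this product over $\mathbf c\in\mathcal C$. By the definition of mutual information,

$$nR-H(\mathbf X|\mathbf Y)=I(\mathbf X;\mathbf Y)=\mathbb E\log\frac{\prod_i(1+X_it_i)}{Z}=nC-\mathbb E\log Z .$$

By Jensen's inequality and Step 1,

$$\mathbb E\log\frac FZ\le\log\mathbb E\,\frac FZ\le\log\int F\,dQ^n=0 .$$

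Hence $H(\mathbf X|\mathbf Y)\ge n(R-C)+\mathbb E\log F$, and Step 2 gives (5). ∎

The main theorem follows. It is [13, Theorem 3.2], with a strict inequality for each fixed $x$.

**Theorem 3.1 (Lower Bound on the Asymptotic Parity-Check Density).** Let $0<\varepsilon<1$, and let the binary linear block codes $\{\mathcal C_m\}$ achieve a fraction $1-\varepsilon$ of the capacity $C$ of an MBIOS channel with vanishing bit error probability. Let $\Delta_m$ be the density of any full-rank parity-check matrix of $\mathcal C_m$. Then, for every $x\in(0,A]$,

$$\liminf_{m\to\infty}\Delta_m>\frac{K_1(x)+K_2(x)\ln\frac1\varepsilon}{1-\varepsilon}, \tag{6}$$

where

$$K_2(x)=\frac{1-C}{C\ln\frac1x},\qquad K_1(x)=K_2(x)\ln\frac{\xi(1-C)}{C},$$

with $\xi=1$ for the binary erasure channel (BEC) and $\xi=\frac1{2\ln2}$ otherwise. In particular, $\liminf\Delta_m$ is at least the supremum of the right side of (6) over $x\in(0,A]$.

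*Proof.* We have $\gamma_k\ge\xi A^k\geq \xi x^k$. For a general channel, this follows by keeping only the term $p=1$. For the BEC, $t\in\{0,\pm1\}$, so $g_p=A$ for all $p$, and $\sum_p\frac1{2p(2p-1)}=\ln2$ gives $\gamma_k=A^k$.

By (4), (5), the convexity of $k\mapsto x^k$, and (1), the bit error probability of $\mathcal C_m$ satisfies

$$h_2(P_{{\rm b},m})\ \ge\ R_m-C+\xi\,(1-R_m)\,x^{R_m\Delta_m/(1-R_m)} .$$

We may assume that $\Delta\triangleq\liminf\Delta_m$ is finite. Pass to the limit along a subsequence on which $\Delta_m\to\Delta$. With $R=(1-\varepsilon)C<C$, and since $x<1$,

$$\varepsilon C\ \ge\ \xi\,(1-R)\,x^{R\Delta/(1-R)}\ >\ \xi\,(1-C)\,x^{R\Delta/(1-C)} .$$

Taking logarithms and solving for $\Delta$ gives (6). ∎

The bound on the rate in [13, Corollary 3.2] is also immediate.

**Corollary 3.1 (Upper Bound on the Achievable Rates).** Let the binary linear block codes $\{\mathcal C_m\}$ have vanishing bit error probability over an MBIOS channel. Let $d_{k,m}$ be the fraction of rows of weight $k$ in a full-rank parity-check matrix of $\mathcal C_m$, and set $d_k=\liminf_m d_{k,m}$ and $R=\liminf_m R_m$. Then

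$$R\le1-\frac{1-C}{1-\sum_kd_k\gamma_k}. \tag{7}$$

*Proof.* By (4) and (5), $1-C\le(1-R_m)\bigl(1-\sum_kd_{k,m}\gamma_k\bigr)+o(1)$. Both factors are non-negative, since $0\le\gamma_k\le1$. Taking the upper limit and applying Fatou's lemma to the sum gives $0<1-C\le(1-R)\bigl(1-\sum_kd_k\gamma_k\bigr)$. ∎

### 3.2 Bounds Based on Quantization of the LLR

The quantized bounds of [13, Section 3.1] need no separate analysis of the code, because quantization can only decrease the moments $g_p$.

Let $N=2^{d-1}$, and choose levels $\infty=l_0\ge l_1\ge\dots\ge l_{N-1}\ge0$. They divide the outputs into the bands $B_i=\{l_{i+1}<|\mathrm{LLR}|\le l_i\}$ for $0\le i<N-1$, and $B_{N-1}=\{|\mathrm{LLR}|\le l_{N-1}\}$. Given the input $+1$, let $p_i$ and $q_i$ be the probabilities of falling in $B_i$ with a positive and a negative LLR, respectively, where a zero LLR is split evenly. (In [13], $q_i$ is denoted by $p_{2^d-1-i}$.) Bands of probability zero are omitted.

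By (2), $Q(B_i)=p_i+q_i$, and the average of $|t|$ over $B_i$ under $Q$ is $\tau_i\triangleq\frac{p_i-q_i}{p_i+q_i}$. Jensen's inequality on each band gives

$$g_p\ \ge\ \tilde g_p\triangleq\sum_i(p_i+q_i)\,\tau_i^{2p}. \tag{8}$$

**Corollary 3.2 ("$2^d$-Level Quantization" Bounds).** The following hold for every choice of levels.

(a) Inequality (6) holds with $\xi=\frac1{2\ln2}$ and $x=\tilde g_1=\sum_i\frac{(p_i-q_i)^2}{p_i+q_i}$.

(b) Inequalities (5) and (7) hold with $\gamma_k$ replaced by $1-\mathbb E\,h_2\bigl(\frac{1-U_k}2\bigr)$. Here $U_k$ is a product of $k$ independent random variables, each equal to $\tau_i$ with probability $p_i+q_i$.

*Proof.* Since $\sum_i(p_i+q_i)\tau_i=\int|t|\,dQ>0$, (8) gives $0<\tilde g_1\le A$. Also, decreasing $\xi$ only weakens (6). This proves (a). For (b), use $\mathbb E\,U_k^{2p}=\tilde g_p^{\,k}\le g_p^{\,k}$ in the Taylor series

$$1-h_2\Bigl(\frac{1-u}2\Bigr)=\frac1{\ln2}\sum_{p=1}^\infty\frac{u^{2p}}{2p(2p-1)},\qquad |u|\le 1. \qquad ∎$$

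Part (a) is the bound of [13, Theorem 3.1]; for $d=1$ it is the general-channel bound of [11, Theorem 2.1]. When the expectation in (b) is written as a multinomial sum, it gives [13, Proposition 3.1] and, provided that $\sum_kd_k=1$, the first bound of [13, Corollary 3.1].

**Remark 3.1.** The second bound of [13, Corollary 3.1] is (7) for a BEC with erasure probability $\int(1-|t|)\,dQ=2\sum_iq_i$. It applies because the identity $1+ct=(1-|t|)+(|t|+ct)$ exhibits the channel as a degraded version of that BEC.

**Remark 3.2.** The equations for the best levels in [13, Theorem 3.1] are Lloyd's conditions [6] for quantizing $|t|$. Indeed, $A-\tilde g_1=\sum_i\int_{B_i}(|t|-\tau_i)^2\,dQ$. Choose $1\geq b_0\ge\dots\ge b_{N-1}\ge0$ to minimize the continuous function $\int\min_i(|t|-b_i)^2\,dQ$. The levels given by $\theta_i\triangleq\tanh(l_i/2)=(b_{i-1}+b_i)/2$ then maximize $\tilde g_1$, and $b_i=\tau_i$ for every band of positive probability. If the support of $|t|$ has at least $N$ points, as is needed for the equations to be defined, all bands have positive probability, since an unused $b_i$ could be moved so as to reduce the error. Thus $(\tau_i-\theta_i)^2=(\tau_{i-1}-\theta_i)^2$. These are the equations of [13], because

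$$\frac{q_s^2+e^{-l_i}p_s^2}{(p_s+q_s)^2}=\frac{1-\theta_i^2+(\tau_s-\theta_i)^2}{2(1+\theta_i)},\qquad s=i-1,\ i .$$

## 4 Discussion

### 4.1 Comparison with the Syndrome Proof

The passage from Proposition 3.1 to Theorem 3.1 is essentially that of [11, 14]. The simplification lies in the proof of the proposition. The derivation in [10, Section II-C], which condenses that of [14], has the following stages:

1. The channel is replaced by an equivalent one which outputs a sign and a magnitude, with a coin toss for a zero LLR.
2. $H(\mathbf X|\mathbf Y)$ is expanded into entropies of signs and magnitudes, and the entropies of the magnitudes are cancelled.
3. The vector of signs is re-encoded as a syndrome together with a position in a coset.
4. The conditional entropy of this pair is split by subadditivity.
5. The distribution of each syndrome bit, given the magnitudes, is found from Gallager's parity lemma [2, Lemma 4.1].
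6. The resulting $k$-fold integral is evaluated by the power series of $h_2$.

The first three stages can be shortened by transmitting a uniformly random word and revealing its syndrome. One must then reduce cosets to the code, and one still needs subadditivity and the posterior distribution of each syndrome bit.

In Section 3.1, Step 2 is the counterpart of the last stage. The other five are replaced by the identity $\int F\,dQ^n=1$ and one use of Jensen's inequality. No auxiliary channel, syndrome or coset is introduced, and no posterior distribution is computed. Discrete and continuous outputs are handled by the same lines.

The choice of $F$ has a simple explanation. The true output density is the familiar sum over the dual code [3],

$$Z=\sum_{\mathbf u\in\mathcal C^\perp}\prod_i t_i^{u_i}.$$

The expansion of $F$ also has one monomial for each dual codeword, but its exponents are obtained by adding rows over the integers instead of modulo 2. This change makes the sum factorize without changing its integral. When the checks have disjoint supports, $F=Z$ and (5) is an equality.

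### 4.2 Parity-Check Matrices with Redundant Rows

A matrix drawn from an LDPC ensemble need not have full rank. It was noted in [1, 13] that the design rate should then replace the rate, and Sason [10] devoted an appendix to proving this for (5). In the present proof, only the normalization of $F$ changes.

Let the matrix have $n(1-R_{\rm d})$ rows. Exactly $2^{n(R-R_{\rm d})}$ sets of rows sum to zero modulo 2. In Step 1, each of them contributes at most 1 and all other sets contribute 0, so

$$\log\int F\,dQ^n\le n(R-R_{\rm d}).$$

Steps 2 and 3 now give

$$\frac{H(\mathbf X|\mathbf Y)}n\ge R_{\rm d}-C+(1-R_{\rm d})\sum_kd_k\gamma_k ,$$

where $d_k$ refers to all the rows. Theorem 3.1 holds for such matrices as stated, since deleting redundant rows cannot increase the density.

## 5 Summary and Outlook

The bounds of Wiechman and Sason follow from comparing the channel output distribution with a Riesz product built from the parity checks. The proof uses the code in two places only. The linear independence of the checks normalizes the product, and the fact that codewords satisfy the checks determines its expected logarithm.

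Step 3 is valid for any probability density in place of $F$, and its loss is the relative entropy between the true output distribution and the chosen one. Wiechman and Sason [13] asked for tighter bounds which take the left degree distribution into account. Densities which reflect the overlaps between checks are natural candidates for this purpose, and we leave their study open.

## References

[1] D. Burshtein, M. Krivelevich, S. Litsyn and G. Miller, "Upper bounds on the rate of LDPC codes," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[2] R. G. Gallager, *Low-Density Parity-Check Codes*, MIT Press, 1963.

[3] C. R. P. Hartmann and L. D. Rudolph, "An optimum symbol-by-symbol decoding rule for linear codes," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

[4] R. Impagliazzo, C. Moore and A. Russell, "An entropic proof of Chang's inequality," arXiv:1205.0263.

[5] J. R. Lee, "Covering the large spectrum and generalized Riesz products," arXiv:1508.07109.

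[6] S. P. Lloyd, "Least squares quantization in PCM," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[7] A. Montanari, "Tight bounds for LDPC and LDGM codes under MAP decoding," *IEEE Trans. Inf. Theory*, vol. 51, 2005; arXiv:cs/0407060.

[8] T. Richardson and R. Urbanke, *Modern Coding Theory*, Cambridge University Press, 2008.

[9] F. Riesz, "Über die Fourierkoeffizienten einer stetigen Funktion von beschränkter Schwankung," *Math. Z.*, vol. 2, 1918.

[10] I. Sason, "On universal properties of capacity-approaching LDPC code ensembles," *IEEE Trans. Inf. Theory*, vol. 55, 2009; arXiv:0709.0599.

[11] I. Sason and R. Urbanke, "Parity-check density versus performance of binary linear block codes over memoryless symmetric channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[12] F. Topsøe, "An information theoretical identity and a problem involving capacity," *Studia Sci. Math. Hungar.*, vol. 2, 1967.

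[13] G. Wiechman and I. Sason, "On the parity-check density and achievable rates of LDPC codes," arXiv:cs/0505078, 2005.

[14] G. Wiechman and I. Sason, "Improved bounds on the parity-check density and achievable rates of binary linear block codes with applications to LDPC codes," arXiv:cs/0505057, 2005.
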